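\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pd}{\mathcal{P}_d}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Black Box Absolute Reconstruction\\
for Sums of Powers of Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koiran and Saha showed that three slices of a tensor, taken after a random change of variables, suffice to decide whether a form of degree $d$ in $n$ variables is a linear combination of $d$-th powers of $n$ independent linear forms. Their test runs in polynomial time on a black box and never extracts a polynomial root. We give a short, self-contained proof of this theorem over $\R$ and $\C$.
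\begin{itemize}
\item One argument handles all negative inputs in all degrees. Instead of asking why the slices fail to be simultaneously diagonalisable, we diagonalise only the Hessians that are sure to pass the test. An off-diagonal entry of the Hessian then vanishes at all the corresponding points, so these points are rare.
\item The error bound for negative inputs is the original one. The error bound for positive inputs no longer depends on $d$.
\item The same argument applies to combinations of fewer than $n$ powers, with no preliminary minimization of the number of variables.
\end{itemize}
\end{abstract}

\section{Introduction}

To reconstruct an arithmetic circuit is to recover a small circuit of a prescribed shape from the values of the polynomial that it computes. When the circuit may use arbitrary complex constants, one speaks of \emph{absolute reconstruction}~\cite{KSk21}. Even the decision problem is delicate in this setting: an algorithm that factors polynomials must compute with algebraic numbers, and these may generate a field of exponential degree. Koiran and Saha~\cite{KSa21} avoided this obstacle for sums of powers of independent linear forms. Their test can be stated in three lines, but its analysis takes up most of their paper. We replace that analysis by a proof of about a page.

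\subsection{Sums of powers of linear forms}

Let $\K$ be $\R$ or $\C$, and let $f\in\K[x_1,\ldots,x_n]$ be a form (a homogeneous polynomial) of degree $d\geq 3$. We say that $f$ is \emph{decomposable with $r$ terms} if
\begin{equation}\label{eq:dec}
f=\sum_{i=1}^r \alpha_i\, l_i^d,
\end{equation}
where the $\alpha_i\in\K$ are nonzero and the $l_i$ are linearly independent linear forms over $\K$. We call $f$ \emph{decomposable} if this holds for some $r\ge0$. The central case is $r=n$. It says that $f$ is \emph{equivalent}, under an invertible linear change of variables, to a member of
\[
\Pd=\Big\{\sum_{i=1}^n\alpha_i x_i^d \;:\; \alpha_1,\dots,\alpha_n\in\K\setminus\{0\}\Big\}.
\]
If $\K=\C$ or $d$ is odd, this is the same as equivalence to $x_1^d+\cdots+x_n^d$.

Kayal~\cite{Kay11} tests equivalence by factoring the Hessian determinant. Huang, Lu, Ye and Zhang~\cite{HLYZ21} give criteria in terms of Harrison's center of a form~\cite{Har75}, an algebra which they compute from the full list of coefficients. For $d=3$, Koiran and Skomra~\cite{KSk21} gave a polynomial time test that needs no factorization. The test of~\cite{KSa21} is faster by a factor of $n$ in that case, and works on a black box in every degree.

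\subsection{The three-slice test}\label{sec:test}

A form of degree $d$ can be written in exactly one way as $\sum T_{i_1\ldots i_d}x_{i_1}\cdots x_{i_d}$ with $T$ a symmetric tensor. Fixing the first $d-2$ indices leaves a symmetric matrix $T_{i_1\ldots i_{d-2}}$, called a \emph{slice}. We write $T_{\bar k}$ for the slice $T_{k\ldots k}$. Given a finite set $S\subset\K$, the test proceeds as follows.
\begin{enumerate}
\item Draw an $n\times n$ matrix $R$ with independent uniform entries in $S$.
\item Compute the slices $T_{\bar1},T_{\bar2},T_{\bar3}$ of $h(x)=f(Rx)$.
\item Accept if and only if $T_{\bar1}$ is invertible, and $T_{\bar1}^{-1}T_{\bar2}$ is diagonalisable over $\K$ and commutes with $T_{\bar1}^{-1}T_{\bar3}$.
\end{enumerate}
The following statement collects Theorems 2.1 and 3.1 of~\cite{KSa21} and the complexity bounds from the appendices of that paper.\footnote{Numbering and comparisons refer to the arXiv version of October 2021.}

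\begin{theorem}[Koiran and Saha]\label{thm:KS}
Let $n,d\geq3$, and let $f\in\K[x_1,\dots,x_n]$ be a form of degree $d$.
\begin{itemize}
\item[(i)] If $f$ is not equivalent to a member of $\Pd$, the three-slice test accepts with probability at most $2(d-2)/|S|$.
\item[(ii)] If $f$ is equivalent to a member of $\Pd$, the test rejects with probability at most $n(d-1)/|S|$.
\item[(iii)] The test can be run with $O(n^2d)$ calls to a black box for $f$ and $O(n^2d\log^2d\log\log d+n^{\omega+1})$ arithmetic operations. For a cubic form given by its coefficients, $O(n^{\omega+1})$ operations suffice.
\item[(iv)] Suppose that $S=\{1,\dots,N\}$ and that the coefficients of $f$ are rational, of bit size at most $\tau$ over a common denominator.\footnote{The common denominator is implicit in~\cite{KSa21}. Appendix~\ref{app:bit} explains why it is needed.} Then the test runs in time polynomial in $n,d,\tau$ and $\log N$ in the bit model.
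\end{itemize}
\end{theorem}

\subsection{Connection to tensor decomposition}

A decomposition~\eqref{eq:dec} is a decomposition of the tensor $T$ into symmetric tensors of rank one. When such a decomposition is known to exist, it can be recovered from the eigenvectors of a quotient of two random combinations of slices. This is Jennrich's method~\cite{Har70}; see~\cite{HK24} for a recent numerical study of the underlying matrix problem. Taking the two matrices to be Hessians at random points is a familiar device in independent component analysis~\cite{Yer00,AGMS12,HK13}. Our treatment of positive inputs is the standard calculation behind these methods. The substance of Theorem~\ref{thm:KS} is part (i), where nothing is promised about the input.

\subsection{Results and methods}

We prove all of Theorem~\ref{thm:KS}, for the same test. The proof gives $2n/|S|$ in~(ii), which is at most $n(d-1)/|S|$, and it gives $O(n^2d+n^{\omega+1})$ operations in~(iii). It also extends to any number $r\leq n$ of terms (Theorem~\ref{thm:fewer}) and to the computation of the decomposition (Theorem~\ref{thm:rec}).

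\medskip\noindent\textbf{The original proof.}
In~\cite{KSa21}, equivalence is first characterised by three properties of the span of the slices. That span must not be ``weakly singular'', and it must have a ``commutativity property'' and a ``diagonalisability property''. This step rests on results of~\cite{KSk21}. The last two properties refer to an invertible matrix in the span, and must be shown not to depend on its choice. Negative inputs are then divided into three classes, according to the property that fails. Two of the classes need their own probabilistic lemma, proved by tracking coefficients in a symmetric family of matrices. The last class also needs the fact that the diagonalisable members of a commuting space form a subspace.

\medskip\noindent\textbf{Methods.}
We use none of these steps. Up to a common congruence, the three slices are the values of the Hessian $H$ of $f$ at three random points $a,b,c$. Fix $a$ and put $M(x)=H(a)^{-1}H(x)$. Call $b$ \emph{good} if $M(b)$ is diagonalisable and commutes with $M(x)$ for every $x$. If $b$ is not good, the test is unlikely to accept. The new point is that the good matrices $M(b)$ commute with one another \emph{whatever the input is}. So there is always a basis in which $H(b)$ is diagonal for all good $b$. For a negative input, $H(x)$ cannot be identically diagonal in this basis. One of its off-diagonal entries is therefore a nonzero polynomial of degree $d-2$ that vanishes at every good point.

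The other ingredients are known. Testing commutation at a random point is the idea of Lemma~1.3 in~\cite{KSa21}. Our Lemma~\ref{lem:basis} is a form of the criterion for simultaneous diagonalisation by congruence in~\cite{BMV20,KSk21}; we include its short proof. Finally, $b$ is good exactly when $M(b)$ is a diagonalisable element of Harrison's center $\{X: H(x)X\text{ is symmetric for all }x\}$, although we need no result about the center.

\subsection{Organization of the paper}

Section~\ref{sec:main} proves parts (i) and (ii) of Theorem~\ref{thm:KS}, and Appendix~\ref{app:cost} proves parts (iii) and (iv). Sections~\ref{sec:fewer} and~\ref{sec:rec} contain the two extensions. They are not needed for the main theorem.

\subsection{Notations}

We write $H_f(x)=(\partial^2f/\partial x_i\partial x_j)_{i,j}$ for the Hessian, or simply $H(x)$ when $f$ is the input. It is a symmetric matrix whose entries are forms of degree $d-2$. The standard basis of $\K^n$ is $e_1,\dots,e_n$, and ``diagonalisable'' means diagonalisable by similarity over $\K$. A \emph{random point} is uniform in $S^n$. We use the Schwartz--Zippel lemma~\cite{DL78,Zip79,Sch80}: a nonzero polynomial of degree at most $e$ vanishes at a random point with probability at most $e/|S|$.

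The number $\omega>2$ is a feasible exponent for matrix multiplication. Operation counts include equality tests and, when $\K=\R$, sign tests.

\section{Equivalence to a linear combination of $d$-th powers}\label{sec:main}

\subsection{The algorithm}

We first analyze the test in a form that involves no change of variables and makes sense for every $n\geq1$.

\medskip
\begin{algorithm}[H]
\caption{Equivalence to a member of $\Pd$}\label{alg:main}
\KwIn{a form $f$ of degree $d\geq3$}
Draw independent random points $a,b,c$\;
Reject if $A=H(a)$ is singular\;
Compute $M(b)$ and $M(c)$, where $M(x)=A^{-1}H(x)$\;
Accept if $M(b)$ is diagonalisable and commutes with $M(c)$, else reject\;
\end{algorithm}

\begin{theorem}\label{thm:main}
If $f$ is equivalent to a member of $\Pd$, Algorithm~\ref{alg:main} rejects with probability at most $n/|S|$. Otherwise, it accepts with probability at most $2(d-2)/|S|$.
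\end{theorem}

The two halves are proved in Sections~\ref{sec:pos} and~\ref{sec:neg}. We return to slices in Section~\ref{sec:slices}.

\subsection{Hessians and orthogonal bases}

For $h(x)=f(Qx)$, the chain rule gives
\begin{equation}\label{eq:chain}
H_h(x)=Q^TH_f(Qx)\,Q.
\end{equation}
In particular, if $f$ is as in~\eqref{eq:dec} and $L$ is the $r\times n$ matrix with rows $l_i$, then
\begin{equation}\label{eq:LDL}
H(x)=L^TD(x)L,\qquad D(x)=d(d-1)\diag\big(\alpha_i\,l_i(x)^{d-2}\big)_{i\le r}.
\end{equation}
The converse is just as direct.

\begin{lemma}\label{lem:mixed}
If $\K^n$ has a basis $q_1,\dots,q_n$ such that $q_i^TH(x)q_j$ is the zero polynomial for all $i\neq j$, then $f$ is decomposable.
\end{lemma}

\begin{proof}
Let $Q$ have columns $q_i$. By~\eqref{eq:chain}, the mixed second derivatives of $f(Qx)$ vanish. Hence no monomial of $f(Qx)$ contains two distinct variables, and $f(Qx)$ is a linear combination of $x_1^d,\dots,x_n^d$.
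\end{proof}

We also need one fact of linear algebra. The form in the next lemma is bilinear even when $\K=\C$, and it may be degenerate.

\begin{lemma}\label{lem:basis}
Let $V$ be a finite-dimensional $\K$-vector space with a symmetric bilinear form $\langle\cdot,\cdot\rangle$. Let $\mathcal M$ be a set of pairwise commuting, diagonalisable, self-adjoint endomorphisms of $V$. Then $V$ has an orthogonal basis of common eigenvectors of $\mathcal M$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If every member of $\mathcal M$ is scalar, take any orthogonal basis; one exists by completing squares. Otherwise pick a non-scalar $M\in\mathcal M$. Then $V$ is the direct sum of the eigenspaces of $M$, which are proper subspaces. They are pairwise orthogonal, because $Mu=\lambda u$ and $Mv=\mu v$ imply
$\lambda\langle u,v\rangle=\langle Mu,v\rangle=\langle u,Mv\rangle=\mu\langle u,v\rangle$.
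They are invariant under $\mathcal M$ by commutation, and a diagonalisable map remains diagonalisable on an invariant subspace. Apply the induction hypothesis to each eigenspace.
\end{proof}

\subsection{Analysis for positive inputs}\label{sec:pos}

Let $f$ be decomposable with $n$ terms, so that $L$ is invertible in~\eqref{eq:LDL}. With probability at least $1-n/|S|$, the product $l_1\cdots l_n$ does not vanish at $a$. In that case $A$ is invertible and $M(x)=L^{-1}D(a)^{-1}D(x)L$ for all $x$. Thus $M(b)$ and $M(c)$ are diagonal in the same basis, and the algorithm accepts.

\subsection{Analysis for negative inputs}\label{sec:neg}

Suppose that $f$ is not equivalent to a member of $\Pd$. We bound the probability of acceptance for each fixed $a$, and may assume that $A=H(a)$ is invertible. Then $f$ is not decomposable at all, since fewer than $n$ terms would make $A$ singular by~\eqref{eq:LDL}.

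Call a point $b\in\K^n$ \emph{good} if $M(b)$ is diagonalisable and commutes with $M(x)$ for every $x\in\K^n$.

\medskip\noindent\textbf{Step 1: good points are rare.}
The matrices $M(b)$ with $b$ good are diagonalisable and commute pairwise, by definition. They are self-adjoint for $\langle u,v\rangle=u^TAv$, because $AM(b)=H(b)$ is symmetric. Let $q_1,\dots,q_n$ be the basis that Lemma~\ref{lem:basis} provides for this set of matrices. It depends only on $f$ and $a$. If $b$ is good and $i\neq j$, then $M(b)q_j$ is a multiple of $q_j$, so
\[
q_i^TH(b)q_j=\langle q_i,M(b)q_j\rangle=0.
\]
By Lemma~\ref{lem:mixed}, there are $i\ne j$ for which $q_i^TH(x)q_j$ is a nonzero polynomial. It has degree $d-2$ and vanishes at every good point. Hence a random $b$ is good with probability at most $(d-2)/|S|$.

\medskip\noindent\textbf{Step 2: other points rarely pass.}
Fix a point $b$ that is not good. If $M(b)$ is not diagonalisable, the algorithm rejects. Otherwise some entry of $M(b)M(x)-M(x)M(b)$ is a nonzero polynomial in $x$, of degree $d-2$. The algorithm accepts only if this polynomial vanishes at $c$, which has probability at most $(d-2)/|S|$.

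\medskip
Adding the two bounds completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{From Hessians to slices}\label{sec:slices}

\begin{proof}[Proof of Theorem~\ref{thm:KS}, parts (i) and (ii)]
Differentiating twice shows that a form with tensor $T$ has Hessian
\begin{equation}\label{eq:slices}
d(d-1)\sum_{i_1,\dots,i_{d-2}}x_{i_1}\cdots x_{i_{d-2}}\,T_{i_1\ldots i_{d-2}}.
\end{equation}
Apply this to $h(x)=f(Rx)$ at $x=e_k$. By~\eqref{eq:chain}, the slices of $h$ satisfy
\begin{equation}\label{eq:Tk}
d(d-1)\,T_{\bar k}=R^TH(Re_k)\,R.
\end{equation}
Let $a,b,c$ be the first three columns of $R$; they are independent random points. The slice $T_{\bar1}$ is invertible if and only if $R$ and $H(a)$ are, and then
\[
T_{\bar1}^{-1}T_{\bar2}=R^{-1}M(b)R,\qquad T_{\bar1}^{-1}T_{\bar3}=R^{-1}M(c)R.
\]
So the three-slice test accepts exactly when $\det R\neq0$ and Algorithm~\ref{alg:main} accepts with these three points. Part (i) follows from Theorem~\ref{thm:main}. Since $\Pr[\det R=0]\leq n/|S|$, part (ii) follows with the bound $2n/|S|\le n(d-1)/|S|$.
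\end{proof}

\begin{remark}
We have not used the characterisation of equivalence by slices \cite[Theorem~1.2]{KSa21}, but it is easily recovered. Each coefficient in~\eqref{eq:slices} is a positive multiple of a slice, so the slices of $f$ span the same space as the values of $H$. By~\eqref{eq:LDL} and Lemma~\ref{lem:mixed}, this space is simultaneously diagonalisable by congruence if and only if $f$ is decomposable. In that case,~\eqref{eq:LDL} shows that it contains an invertible matrix if and only if $r=n$.
\end{remark}

\section{Fewer than $n$ powers}\label{sec:fewer}

To allow $r<n$, Koiran and Saha first remove the redundant variables by the method of Carlini and Kayal~\cite{Car06,Kay11}. This stage can be omitted, since Lemma~\ref{lem:basis} tolerates a degenerate form. We only have to replace $A^{-1}$ by a matrix $G$ with $AGA=A$. Elimination gives invertible matrices $U,W$ such that $UAW=J=\diag(1,\dots,1,0,\dots,0)$, and we take $G=WJU$.

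\medskip
\begin{algorithm}[H]
\caption{Decomposability with any number of terms}\label{alg:fewer}
\KwIn{a form $f$ of degree $d\geq3$}
Draw independent random points $a,b,c$\;
From $A=H(a)$, compute a matrix $G$ with $AGA=A$\;
Compute $M(b)$ and $M(c)$, where $M(x)=GH(x)$\;
Reject unless $AM(b)=H(b)$\;
Reject unless $M(b)$ is diagonalisable and commutes with $M(c)$\;
Accept and output $\rank A$\;
\end{algorithm}

\begin{theorem}\label{thm:fewer}
If $f$ is decomposable with $r$ terms, Algorithm~\ref{alg:fewer} accepts and outputs $r$ with probability at least $1-r/|S|$. If $f$ is not decomposable, it accepts with probability at most $2(d-2)/|S|$.
\end{theorem}

\begin{proof}
Let $f$ be as in~\eqref{eq:dec}. With probability at least $1-r/|S|$, no $l_i$ vanishes at $a$; assume this. The matrix $L$ has rank $r$, hence so does $A=L^TD(a)L$. Put $P=GL^TD(a)$. In the identity $AGA=A$ we may cancel $L^TD(a)$ on the left and $L$ on the right, which leaves $LP=I_r$. Moreover,
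\begin{equation}\label{eq:PLL}
M(x)=P\Lambda(x)L,\qquad \Lambda(x)=D(a)^{-1}D(x).
\end{equation}
It follows that $AM(x)=L^TD(x)L=H(x)$. The columns of $P$ together with a basis of $\ker L$ form a basis of $\K^n$, and in this basis $M(x)$ is the diagonal matrix $\diag(\Lambda(x),0)$ for every $x$. So the algorithm accepts.

Now suppose that $f$ is not decomposable, and fix $a$, and with it $A$ and $G$. Call $b$ good if $AM(b)=H(b)$ and $M(b)$ is diagonalisable and commutes with every $M(x)$. Step~1 of Section~\ref{sec:neg} applies word for word, as it does not use the invertibility of $A$. A point $b$ that is not good either fails one of the first two conditions and is rejected, or gives a nonzero commutator of degree $d-2$ as in Step~2. The bound is again $2(d-2)/|S|$.
\end{proof}

\section{Reconstruction}\label{sec:rec}

If eigenvectors may be computed, the matrix $M(b)$ also yields the decomposition, as in Jennrich's method and in~\cite[Section~5]{KSa21}.

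\begin{theorem}\label{thm:rec}
Let $f$ be decomposable with $r$ terms. With probability at least $1-\big(2r+\binom r2(d-2)\big)/|S|$, Algorithm~\ref{alg:fewer} accepts and every basis $q_1,\dots,q_n$ of eigenvectors of $M(b)$ satisfies
\[
f=\sum_{i=1}^n f(q_i)\,m_i^d,
\]
where $m_1,\dots,m_n$ is the dual basis of linear forms.
\end{theorem}

\begin{proof}
With probability at least $1-r/|S|$, no $l_i$ vanishes at $a$. Fix such an $a$. The diagonal entries of $\Lambda(x)$ in~\eqref{eq:PLL} are $\lambda_i(x)=(l_i(x)/l_i(a))^{d-2}$. Since the $l_i$ are independent, the polynomial $\prod_i l_i\cdot\prod_{i<j}(\lambda_i-\lambda_j)$ is nonzero. Its degree is $r+\binom r2(d-2)$, so it suffices to treat the points $b$ where it does not vanish.

For such a $b$, the $\lambda_i(b)$ are distinct and nonzero. Every eigenvector of $M(b)$ is then a multiple of a column $p_i$ of $P$ or lies in $\ker L$. After reordering, $q_i=\gamma_ip_i$ for $i\le r$ and $q_i\in\ker L$ for $i>r$. From $LP=I_r$ we get $l_i=\gamma_im_i$ for $i\leq r$. Hence $f$ is a linear combination of the $m_i^d$, and evaluation at $q_i$ gives the coefficients.
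\end{proof}

\appendix
\section{Complexity analysis}\label{app:cost}

This appendix proves parts (iii) and (iv) of Theorem~\ref{thm:KS}. As in~\cite{KSa21}, it uses only interpolation and standard routines of computer algebra.

\subsection{The algebraic model}

\noindent\textbf{Hessians.}
For $u\in\K^n$, the polynomial $g(t)=f(a+tu)$ has degree at most $d$. Lagrange interpolation at $1,\dots,d+1$ gives
\[
u^TH(a)u=g''(0)=\sum_{k=1}^{d+1}w_k\,g(k),\qquad
w_k=\frac{d^2}{dt^2}\bigg|_{t=0}\frac{F(t)}{(t-k)F'(k)},
\]
where $F(t)=\prod_{j=1}^{d+1}(t-j)$. The weights depend only on $F\bmod t^3$ and on the numbers $F'(k)=(-1)^{d+1-k}(k-1)!\,(d+1-k)!$, so they can all be found with $O(d)$ operations. The choices $u=e_i$ and $u=e_i+e_j$ determine $H(a)$, and each query differs from $a$ in at most two coordinates. Three Hessians therefore cost $O(n^2d)$ calls and $O(n^2d)$ operations. For a cubic given by its coefficients, they cost $O(n^3)$ operations by~\eqref{eq:slices}. The three slices follow from~\eqref{eq:Tk} with six matrix products.

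\medskip\noindent\textbf{Matrix tests.}
Inversion and the commutation test cost $O(n^3)$ operations. Let $\chi$ be the characteristic polynomial of a matrix $X$, and let $\psi=\chi/\gcd(\chi,\chi')$ be its squarefree part. Then $X$ is diagonalisable over $\C$ if and only if $\psi(X)=0$. A real matrix $X$ is diagonalisable over $\R$ if and only if, in addition, all roots of $\psi$ are real.

The powers $X,\dots,X^n$ cost $O(n^{\omega+1})$ operations. Their traces give $\chi$ by Newton's identities, Euclid's algorithm gives $\psi$, and a Sturm sequence counts the real roots of $\psi$. Each of these three steps takes $O(n^2)$ operations, and forming $\psi(X)$ from the powers takes $O(n^3)$. The total for the whole test is $O(n^2d+n^{\omega+1})$, which proves (iii).

\medskip\noindent\textbf{Fewer than $n$ powers.}
The same bound holds for Algorithm~\ref{alg:fewer}, and it improves when $\rho=\rank A$ is small. The matrices $U$ and $W$ can be found with $O(n^\omega)$ operations~\cite{IMH82}. Once the check $AM(b)=H(b)$ has succeeded, we have $H(b)=M(b)^TA$, so $H(b)$ vanishes on $\ker A$. The last $n-\rho$ columns of $W$ lie in $\ker A$. Therefore $W^{-1}M(b)W=JUH(b)W$ is zero outside its leading $\rho\times\rho$ block, and only that block must be tested for diagonalisability. The cost is $O(n^2d+n^\omega+\rho^{\omega+1})$.

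\subsection{The bit model}\label{app:bit}

Let $S=\{1,\dots,N\}$, and let $f=f_0/\delta$, where the integer $\delta$ and the integer coefficients of $f_0$ have at most $\tau$ bits. Every query is an integer point with coordinates between $1$ and $N+d+1$, and $f$ has at most $n^d$ monomials. So every answer of the black box has $O(\tau+d\log(n(N+d)))$ bits. The weights $w_k$ have bit size polynomial in $d$. The Hessians and the slices are thus rational matrices of polynomial bit size, computed in polynomial time.

What remains is a fixed number of the following tasks on rational data: elimination, matrix products and powers up to the $n$-th, a characteristic polynomial, a gcd, the evaluation of a polynomial at a matrix, and a count of real roots. Each takes polynomial time in the bit model, using fraction-free elimination~\cite{Bar68} and subresultants (see \cite[Chapter~6]{GG13} and \cite[Chapters~8 and~9]{BPR06}). This proves (iv), and the same conclusion for Algorithms~\ref{alg:main} and~\ref{alg:fewer}.

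The common denominator serves only to bound the length of the black box's answers, and the estimate of the size of the slices in~\cite[Appendix~B.2]{KSa21} relies on it too. Bounding each coefficient separately would not be enough. If $n=d$ and the coefficients of all the monomials are reciprocals of distinct primes of $O(n)$ bits, then already $f(1,\dots,1)$ has exponentially many bits. Under any convention, the running time is polynomial in $n$, $d$, $\log N$ and the length of the longest answer.

\end{document}
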